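# Sharp bounds and optimal algorithms for stable regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coregliano and Jeronimo showed that the number of ε-good (or excellent) parts needed to partition a graph of Littlestone dimension ℓ lies asymptotically between $\varepsilon^{-\ell}$ and $\varepsilon^{-\ell}\ln(1/\varepsilon)$. We prove that it is $(1+o(1))\varepsilon^{-\ell}$. We also extend the range of the majority threshold from $\delta<2^{-\ell-1}$ to all $\delta<1/2$. The exponent never changes, and for $\ell\ge9$ the optimal leading constant is an explicit step function of δ. All our partitions, equitable or not, can be found in deterministic time $O(n^2)$ and randomized time $O(n)$. Both times are optimal. The previous bound for excellent parts was $n^{O(\ell4^\ell)}$.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices, and write $E(w,x)\in\{0,1\}$ for adjacency. Let $\operatorname{Lit}(G)$ be the Littlestone dimension of its family of neighbourhoods (see §2). We use the definitions of [CJ].

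A nonempty set $W\subseteq V$ is **ε-good** if every vertex has at most $\varepsilon|W|$ neighbours or at most $\varepsilon|W|$ non-neighbours in $W$.

Fix $0\le\delta<1/2$. A vertex $w$ has **opinion** $b\in\{0,1\}$ on a nonempty tuple of vertices if $E(w,x)=b$ for at least a $1-\delta$ fraction of the entries $x$. The tuple **splits** $W$ if each opinion is held by more than $\varepsilon|W|$ vertices of $W$. A nonempty set $W$ is

- **(δ,ε)-excellent** if no δ-good set, listed as a tuple, splits it;
- **(δ,ε)-atomic** if no tuple splits it.

Atomic implies excellent, which implies good. The three notions coincide when $\delta=0$. A partition into ε-good sets has no irregular pairs: every pair of parts has density within $2\varepsilon+O(\varepsilon^2)$ of 0 or 1 [CJ, Lemma 4.7]. An **equipartition** is a partition whose part sizes differ by at most one.

### Previous results

Malliaris and Shelah [MS] proved that stable graphs have equipartitions into polynomially many excellent sets. Malliaris and Moran [MM] showed that large excellent sets exist for every threshold below 1/2, with an exponent depending on the threshold. Conant and Terry [CT] proved polynomial bounds for real-valued functions.

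The best previous bounds and algorithms for graphs are those of Coregliano and Jeronimo [CJ, Theorems 1.1–1.3]. For $\operatorname{Lit}(G)\le\ell$ and $\delta<2^{-\ell-1}$, they showed that $(1+o(1))\varepsilon^{-\ell-1}$ parts are necessary and sufficient for equipartitions. For general partitions they left a logarithmic gap.

| | [CJ] | This paper |
|---|---|---|
| Number of parts, $\delta<2^{-\ell-1}$, up to $1+o(1)$ | between $\varepsilon^{-\ell}$ and $\varepsilon^{-\ell}\ln(1/\varepsilon)$ | $\varepsilon^{-\ell}$ |
| Range of δ | $\delta<2^{-\ell-1}$ | $\delta<1/2$ |
| Deterministic time, good equipartition | $O(n^6)$ | $O(n^2)$ |
| Deterministic time, excellent or atomic parts | $n^{O(\ell4^\ell)}$ | $O(n^2)$ |
| Randomized time, good parts | $O(n\log n)$ | $O(n)$ |
| Randomized time, excellent or atomic parts | $n^{O(\ell4^\ell)}$ | $O(n)$ |

### New results

Fix $\ell\ge1$, $\delta\in[0,1/2)$, and one of the two notions, excellent or atomic. Call a set **valid** if it has that property with parameters $(\delta,\varepsilon)$. Put

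$$
m=\left\lfloor\frac{1-\delta}{1-2\delta}\right\rfloor\ \text{ for excellence},\qquad
m=\left\lfloor\frac{1}{1-2\delta}\right\rfloor\ \text{ for atomicity}.
$$

Throughout, ε is sufficiently small in terms of ℓ and δ. Implied constants and polynomials may depend on ℓ and δ unless we say otherwise.

**Theorem A.**

1. Every graph with $\operatorname{Lit}(G)\le\ell$ has a partition into at most
$$\bigl(1+O(\varepsilon\log(1/\varepsilon))\bigr)\,m^\ell\varepsilon^{-\ell}$$
valid sets.
2. If also $n\ge\operatorname{poly}(1/\varepsilon)$, it has an equipartition into at most
$$\bigl(1+O(\varepsilon^{1/(\ell+1)})\bigr)\,m^\ell\varepsilon^{-\ell-1}$$
valid sets.
3. Suppose $m=1$ or $\ell\ge9$. There are arbitrarily large graphs with $\operatorname{Lit}(G)\le\ell$ whose partitions into valid sets all have at least $(1-O(\varepsilon))m^\ell\varepsilon^{-\ell}$ parts. The same holds for equipartitions, with the bound $(1-O(\varepsilon))m^\ell\varepsilon^{-\ell-1}$.

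We have $m=1$ for good sets, for excellent sets with $\delta<1/3$, and for atomic sets with $\delta<1/4$. This contains the whole range of [CJ], so their gap is closed for every ℓ. When $m\ge2$ and $\ell\le8$, the order of magnitude is still determined, since valid sets are good, but we do not determine the leading constant.

We count adjacency queries and operations on $O(\log n)$-bit words at unit cost.

**Theorem B.** The partitions in Theorem A(1) and A(2) can be computed

1. deterministically in time $\operatorname{poly}(1/\varepsilon)\,n^2$;
2. with any fixed failure probability $\rho>0$, in time $\operatorname{poly}(1/\varepsilon)\,n$;
3. deterministically in working space $\operatorname{poly}(1/\varepsilon)\log n$.

The dependence on $n$ in (1) and (2) is optimal.

Logarithmic space was already achieved in [CJ] for their partitions. We have not optimized the polynomials in $1/\varepsilon$.

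### Method

There are two new ideas. First, greedy extraction loses a logarithm in its main term only through the steps that produce sets of twins. We regroup those sets by an operation that uses up many twin classes at the cost of one part (§3).

Second, we replace excellence and atomicity by a condition on pairs of vertices, which we call tameness. It costs nothing extra in the extraction, and it implies both properties with the constant $m$ (§4).

## 2. Tame sets

Let $X\subseteq V$ be a set of *tests*. For $W\subseteq V$, the two *sides* of a test $x$ are the sets $W^{x,b}=\{w\in W:E(w,x)=b\}$, $b\in\{0,1\}$.

The Littlestone dimension $d_X(W)$ is defined recursively. The empty set has dimension $-1$, and nonempty sets have dimension at least 0. For $j\ge0$, we have $d_X(W)\ge j+1$ exactly when both sides of some $x\in X$ have dimension at least $j$. Equivalently, for $j\ge0$,

$$
d_X(W)\le j\iff\text{every }x\in X\text{ has a side of dimension at most }j-1.\tag{1}
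$$

The dimension is monotone in $W$ and $X$, and $\operatorname{Lit}(G)=d_V(V)$. Two vertices are **$X$-twins** if they agree on all tests in $X$. A nonempty set has dimension 0 exactly when it consists of $X$-twins.

**Definition.** A nonempty set $W$ is **(α,β)-tame over $X$** if there is $f:X\to\{0,1\}$ such that the sets $A_x=\{w\in W:E(w,x)\ne f(x)\}$ satisfy

$$
|A_x|\le\alpha|W|,\qquad \min\{|A_x\cap A_y|,\ |A_x\setminus A_y|\}\le\beta|W|\qquad(x,y\in X).
$$

We write **$k$-tame** for $(1/k,1/k^2)$-tame.

A set of twins is $(0,0)$-tame. Adding at most $\lambda|W|$ vertices to an $(\alpha,\beta)$-tame set $W$ gives an $(\alpha+\lambda,\beta+\lambda)$-tame set.

The next lemma refines the tree argument of [MS]. The corresponding dichotomy for good sets is [CJ, Corollary 5.2(i)].

**Lemma 1.** Let $k\ge3$, and let $U\ne\emptyset$ satisfy $d_X(U)\le\ell$. In time $O(|X|^2|U|)$ one can find $W\subseteq U$ such that either

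- (a) $W$ is $k$-tame over $X$ and $|W|\ge|U|/k^{\ell-1}$, or
- (b) $W$ consists of $X$-twins and $|W|>|U|/k^\ell$.

In both cases $W$ is $k$-tame and $|W|\ge|U|/k^\ell$.

*Proof.* We explore a tree of pairs $(W,j)$, starting at $(U,\ell)$, and stop at the first output.

If $j<0$, the node is a dead end. If $j=0$, output $W$ if it consists of twins; otherwise the node is a dead end.

If $j\ge1$, let $A_x$ be a smaller side of $x$ in $W$, for each $x\in X$. If these sets witness $k$-tameness, output $W$. Otherwise one of the following cases applies.

- Some $|A_x|>|W|/k$. Create the children $(A_x,j-1)$ and $(W\setminus A_x,j-1)$.
- For some $x,y$, both $A_x\cap A_y$ and $A_x\setminus A_y$ have more than $|W|/k^2$ elements. Create the children $(W\setminus A_x,j-1)$, $(A_x\cap A_y,j-2)$ and $(A_x\setminus A_y,j-2)$.

Since $|W\setminus A_x|\ge|W|/2>|W|/k$, every node other than the root satisfies $|W|>k^{j-\ell}|U|$. So any output satisfies (a) or (b).

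Call a node *sound* if $d_X(W)\le j$. The root is sound. Applying (1) once or twice shows that a sound node with children has a sound child. All the sets are nonempty, so a sound node is never a dead end. Hence there is an output. The tree has $O(3^\ell)$ nodes, which gives the running time. ∎

## 3. Removing the logarithm

**Theorem 2.** Let $k\ge\max\{3,\ell\}$ be an integer and suppose $d_X(V)\le\ell$. Then $V$ has a partition into at most

$$k^\ell+O(\ell^2k^{\ell-1}\log k)$$

sets that are $k$-tame over $X$, where the implied constant is absolute. For fixed ℓ, it can be found in time $\operatorname{poly}(k,|X|)\,n$.

With $X=V$ and $k=\lceil1/\varepsilon\rceil$, this already proves Theorem A(1) for good sets.

*Proof.* **Step 1: greedy extraction.** Apply Lemma 1 with parameter $2k$, and set aside a $2k$-tame set $W_0$ with $|W_0|\ge n/(2k)^\ell$. Then repeatedly apply Lemma 1 with parameter $k$ to the remaining set $R$, removing each output, until $|R|\le n/(2k)^{\ell+2}$.

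Put $\Lambda=(\ell+2)\ln(2k)$. An output of type (a) multiplies $|R|$ by at most $\exp(-k^{1-\ell})$, and one of type (b) by at most $\exp(-k^{-\ell})$. So there are at most $\lceil\Lambda k^{\ell-1}\rceil$ outputs of type (a), and at most $M_0=\lceil\Lambda k^\ell\rceil$ of type (b).

At the end $|R|\le|W_0|/(4k^2)$, so $W_0\cup R$ is $k$-tame. Keep this set and the outputs of type (a) as parts. Let $Y$ be the union of the outputs of type (b). It has at most $M_0$ twin classes.

**Step 2: using up many classes at once.** Define the nonincreasing function

$$\varphi(u)=\frac1{\max\{1,\ u^{1/\ell}-k\}}.$$

*Claim.* If $Y$ has $M\ge1$ twin classes, then some $k$-tame set $P\subseteq Y$ entirely contains at least $1/\varphi(M)$ of them.

If $M\le(k+1)^\ell$, take a single class. Otherwise let $t=\lfloor M^{1/\ell}\rfloor>k$. Choose one representative from each class, and apply Lemma 1 with parameter $t$ to these $M$ vertices. Outcome (b) is impossible, because it would give more than $M/t^\ell\ge1$ twins among the representatives. We therefore obtain a $t$-tame set $Z$ of representatives, of size

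$$s\ge M/t^{\ell-1}\ge t.$$

Let $w_1\ge\dots\ge w_s$ be the sizes of the corresponding classes of $Y$, and put $b=\lceil sk/t\rceil\le s$. Form $P$ by taking $\min\{w_i,w_b\}$ vertices from the $i$th class. Then

$$|P|\ge b\,w_b\ge s\,w_b\,k/t.$$

A subset of $Z$ of density λ corresponds to at most $\lambda sw_b\le\lambda(t/k)|P|$ vertices of $P$. Hence $P$ is $(1/k,1/(kt))$-tame, with the same function $f$ as $Z$. In particular it is $k$-tame.

The set $P$ contains the classes $b,b+1,\dots,s$ entirely. Their number is

$$s-b+1>s(1-k/t)\ge t-k.$$

Being an integer, it is at least $t-k+1>M^{1/\ell}-k$. This proves the claim.

**Step 3: counting.** Repeatedly remove from $Y$ a set $P$ given by the claim, making it a part, until $Y$ is empty. Let $M$ be the current number of classes. Since φ is nonincreasing, each round lowers $\sum_{i=1}^M\varphi(i)$ by at least 1. So the number of rounds is at most

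$$
\begin{aligned}
\int_0^{M_0}\varphi(u)\,du
&\le(k+1)^\ell+\int_{k+1}^{k+k/\ell}\frac{\ell v^{\ell-1}}{v-k}\,dv+\frac{\ell M_0}{k}\\
&\le k^\ell+e\ell k^{\ell-1}(1+\ln k)+\frac{\ell M_0}k .
\end{aligned}
$$

Here we split the integral at $(k+1)^\ell$ and $(k+k/\ell)^\ell$, and used $v^{\ell-1}\le ek^{\ell-1}$ for $0\le v\le k+k/\ell$. Adding the parts from Step 1 gives the stated bound.

The construction makes $\operatorname{poly}(k)$ calls to Lemma 1, and twin classes can be computed in time $O(|X|n)$. ∎

## 4. Tame sets are excellent and atomic

In a tame set, the large sets $A_x$ are pairwise almost equal or almost disjoint. This limits the number of vertices that can lie in many of them.

**Lemma 3.** Let $W$ be $(\alpha,\beta)$-tame over $V$, with sets $A_x$. Let $p$ be a probability distribution on $V$, and put $g(w)=p\{x:w\in A_x\}$. Let $\tau=1/(m+1)$ and $\theta>\tau$. Then

$$
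\frac{|\{w\in W:g(w)\ge\theta\}|}{|W|}\le m\alpha+\frac{(m+4)\beta}{\theta-\tau}.
$$

*Proof.* Let μ be the uniform probability measure on $W$. Call $x$ *large* if $\mu(A_x)>3\beta$. For large $x,y$, write $x\sim y$ if $\mu(A_x\cap A_y)>\beta$. By tameness, both $A_x\setminus A_y$ and $A_y\setminus A_x$ then have measure at most β.

The relation is reflexive and symmetric. It is also transitive, since $x\sim y\sim z$ gives $\mu(A_x\cap A_z)\ge\mu(A_y)-2\beta>\beta$.

Call an equivalence class $\mathcal C$ *heavy* if $p(\mathcal C)>\tau$, and *light* otherwise. There are at most $m$ heavy classes. Choose one $y$ in each, and let $D$ be the union of the chosen sets $A_y$. Then $\mu(D)\le m\alpha$.

For a light class $\mathcal C$, put $g_{\mathcal C}(w)=p\{x\in\mathcal C:w\in A_x\}\le\tau$. Let $g_1$ be the sum of these functions, and let $g_0=g-g_1$. Every test contributing to $g_0$ is either not large or lies in a heavy class. In both cases $\mu(A_x\setminus D)\le3\beta$, so

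$$\int_{W\setminus D}g_0\,d\mu\le3\beta.$$

Next consider the following sum over ordered pairs of light classes:

$$\Psi=\sum_{\mathcal C\ne\mathcal C'}g_{\mathcal C}\,g_{\mathcal C'}=g_1^2-\sum_{\mathcal C}g_{\mathcal C}^2.$$

Inequivalent large tests satisfy $\mu(A_x\cap A_y)\le\beta$, so $\int\Psi\,d\mu\le\beta$. Pointwise, $\Psi\ge0$ and $\Psi\ge g_1(g_1-\tau)$, so $\Psi\ge\tau(g_1-\tau)_+$. Therefore

$$\int_{W\setminus D}(g-\tau)_+\,d\mu\le3\beta+\beta/\tau=(m+4)\beta.$$

Markov's inequality finishes the proof. ∎

Call a tuple *admissible* if it is one of those considered in the definition of validity. These are all tuples for atomicity, and the δ-good sets for excellence. Define

$$
\operatorname{err}(W)=\max_{\text{admissible tuples}}\ \min_{b\in\{0,1\}}\frac{|\{w\in W:w\text{ has opinion }b\}|}{|W|}.
$$

Thus $W$ is valid exactly when $\operatorname{err}(W)\le\varepsilon$. Directly from the definition,

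$$
\operatorname{err}(P)\le\operatorname{err}(W)+\frac{|P\setminus W|}{|P|}\qquad(\emptyset\ne W\subseteq P).\tag{2}
$$

**Proposition 4.** There are $\alpha_0,C>0$, depending only on δ, such that every set $W$ that is $(\alpha,\beta)$-tame over $V$ with $\alpha\le\alpha_0$ satisfies

$$\operatorname{err}(W)\le m\alpha+C\beta.$$

*Proof.* Let $f$ witness tameness, and let $p$ be the empirical distribution of an admissible tuple. The argument is symmetric in the values 0 and 1, so assume that $q=p\{x:f(x)=1\}$ is at most $1/2$. Let $p_0$ be $p$ conditioned on $f(x)=0$.

If $f(x)=0$ and $w\in W\setminus A_x$, then $E(w,x)=0$. So every $w\in W$ with opinion 1 satisfies

$$p_0\{x:w\in A_x\}\ge1-\frac\delta{1-q}.\tag{3}$$

By Lemma 3 applied to $p_0$, it suffices to bound the right side below by some $\theta>1/(m+1)$ depending only on δ.

For atomicity, take $\theta=1-2\delta$. This exceeds $1/(m+1)$ by the definition of $m$.

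For excellence, the tuple is a δ-good set, so every vertex has an opinion. By averaging, some $w\in W$ has $p\{x:w\in A_x\}\le\alpha$. Its density of neighbours in the tuple is then within α of $q$. If $\alpha_0<1/2-\delta$, this density is below $1-\delta$, so it is at most δ. Hence $q\le\delta+\alpha_0$, and we can take

$$\theta=1-\frac{\delta}{1-\delta-\alpha_0}.$$

As $\alpha_0\to0$, this tends to $(1-2\delta)/(1-\delta)>1/(m+1)$. So a sufficiently small $\alpha_0$ works. ∎

## 5. Upper bounds and algorithms

### 5.1 Reducing the number of tests

A set $S\subseteq V$ is an **η-cover** if every $x\in V$ has some $x'\in S$ with $|N(x)\triangle N(x')|\le\eta n$. Small covers are a standard tool in regularity for bounded VC dimension [LS, FPS]. We use two classical facts.

- *The Sauer–Shelah lemma.* A set family of VC dimension at most $D$ has at most $(t+1)^D$ traces on a set of size $t$.
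- *The net theorem* [HW]. For a family of VC dimension at most $D$, a uniform sample of $O\bigl(\eta^{-1}(D\log(D/\eta)+\log(1/\rho))\bigr)$ points meets every member of density greater than η, with probability at least $1-\rho$.

**Lemma 5.** If $\operatorname{Lit}(G)\le\ell$, an η-cover of size $\operatorname{poly}(1/\eta)$ can be found deterministically in time $\operatorname{poly}(1/\eta)n^2$ and space $\operatorname{poly}(1/\eta)\log n$. With any fixed failure probability, one can be found in time $\operatorname{poly}(1/\eta)n$.

*Proof.* The neighbourhoods have VC dimension at most $\operatorname{Lit}(G)\le\ell$. The sets $N(x)\triangle N(y)$ therefore have at most $(t+1)^{2\ell}$ traces on $t$ points, so their VC dimension is bounded in terms of ℓ. With the required probability, a random set $T$ of size $\operatorname{poly}(1/\eta)$ meets all those of density greater than η. Choosing one vertex $x$ for each trace $N(x)\cap T$ then gives an η-cover of size at most $(|T|+1)^\ell$.

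For the deterministic algorithm, scan the vertices. Keep $x$ if $|N(x)\triangle N(y)|>\eta n$ for every previously kept $y$. The result is an η-cover. Its members have distinct traces on any set $T$ as above, so the same size bound holds. ∎

Take $C$ from Proposition 4 and set

$$C_0=\lceil2m+4C\rceil,\qquad k=\lceil m/\varepsilon\rceil+C_0,\qquad\eta=k^{-2\ell-6}.$$

Compute an η-cover $S$. The number $Q$ of $S$-twin classes is at most $(|S|+1)^\ell=\operatorname{poly}(1/\varepsilon)$.

**Lemma 6.** Let $t\ge k$. If $W$ is $(1/t+1/k^2,\,2/k^2)$-tame over $S$ and $|W|\ge n/k^{2\ell+4}$, then

$$\operatorname{err}(W)\le m/t+C_0/k^2\le\varepsilon.$$

*Proof.* Extend $f$ to $V$ by $f(x)=f(x')$. Then $|A_x\triangle A_{x'}|\le\eta n\le|W|/k^2$. So $W$ is $(1/t+2/k^2,\,4/k^2)$-tame over $V$, and Proposition 4 gives the first inequality. The second follows from $m/k+C_0/k^2\le m/(k-C_0)\le\varepsilon$. ∎

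### 5.2 Proof of Theorem A(1)

Apply Theorem 2 with $X=S$. The number of parts is at most

$$k^\ell+O(k^{\ell-1}\log k)=\bigl(1+O(\varepsilon\log(1/\varepsilon))\bigr)(m/\varepsilon)^\ell,$$

which is at most $k^{\ell+1}$. So the largest part $P_0$ has at least $n/k^{\ell+1}$ vertices.

Merge into $P_0$ all parts with fewer than $n/k^{2\ell+4}$ vertices. This adds at most $n/k^{\ell+3}\le|P_0|/k^2$ vertices. Every resulting part satisfies the hypotheses of Lemma 6 with $t=k$, and is therefore valid. ∎

### 5.3 Proof of Theorem A(2)

We first show how to shrink a tame set. Suppose $W$ is $t$-tame over $S$, with $t\ge k$, and let $s$ be an integer with $Qk^2\le s\le|W|$. From each $S$-twin class $D$, take $s|D\cap W|/|W|$ vertices of $D\cap W$, rounding up or down so that the total is $s$. The density of any union of classes changes by at most $Q/s\le1/k^2$. So the resulting set is $(1/t+1/k^2,\,2/k^2)$-tame over $S$.

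As in [CJ, §7], we extract the early parts with higher accuracy, so that they can absorb leftover vertices. Two accuracies suffice. Put

$$
\gamma=\frac1{\lceil\varepsilon^{-1/(\ell+1)}\rceil},\qquad
K_1=\left\lceil\frac{k^\ell}{(1-3\gamma)\varepsilon}\right\rceil,\qquad
K_2=(k/\gamma)^\ell,\qquad K=K_1+K_2.
$$

Since $\gamma^{-\ell}=O(\gamma/\varepsilon)$, we have $K=(1+O(\gamma))m^\ell\varepsilon^{-\ell-1}$.

Assume $n\ge Qk^{2\ell+6}$. Let $r=\lfloor n/K\rfloor$, and choose target sizes $s_1\le\dots\le s_K$ in $\{r,r+1\}$ with sum $n$. Let $u=\lfloor(1-2\gamma)\varepsilon r\rfloor$. Because $K=O(k^{\ell+1})$, we have

$$r-u\ge n/k^{2\ell+4}\ge Qk^2\qquad\text{and}\qquad\gamma\varepsilon r\ge2.$$

The last inequality gives $u\ge(1-3\gamma)\varepsilon(r+1)$. We now choose disjoint sets $W_1,\dots,W_K$ in order.

*For $i\le K_1$*, at least $\sum_{j\ge i}s_j\ge K_2s_i$ vertices are unused. Lemma 1 finds among them a set of size at least $s_i$ that is $(k/\gamma)$-tame over $S$. Shrink it to a set $W_i$ of size $s_i-u$. By Lemma 6, and since $\varepsilon=o(\gamma)$,

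$$\operatorname{err}(W_i)\le\gamma\varepsilon+C_0\varepsilon^2\le2\gamma\varepsilon.$$

*For $i>K_1$*, at least $K_1u\ge k^\ell(r+1)$ vertices are unused. Lemma 1 finds among them a set of size at least $s_i$ that is $k$-tame over $S$. Shrink it to a set $W_i$ of size $s_i$. It is valid by Lemma 6.

Exactly $K_1u$ vertices remain. Add $u$ of them to each of $W_1,\dots,W_{K_1}$. By (2), each enlarged set has error at most $2\gamma\varepsilon+u/r\le\varepsilon$. We have obtained an equipartition into $K$ valid sets. ∎

### 5.4 Proof of Theorem B

Once $S$ is known, both constructions are deterministic and take time $\operatorname{poly}(k,|S|)\,n$. Lemma 5 therefore gives (1) and (2).

For (3), store $S$ and the sizes of its $Q$ twin classes. Every later step depends only on how many vertices each set takes from each class. We can thus run the construction on vectors of $Q$ counters, in space $\operatorname{poly}(1/\varepsilon)\log n$. The result is a table giving the number of vertices of each class in each part. A vertex is assigned to its part by computing its class and its rank within that class.

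Writing the output takes time $\Omega(n)$, so (2) is optimal.

For the optimality of (1), consider a deterministic algorithm that outputs at most $K$ good parts, where $K$ is independent of $n$. Run it on a large empty graph, and let $P$ be an output part with $|P|\ge n/K$.

Suppose some vertex $v$ was queried against fewer than $|P|/3$ vertices of $P$. Join $v$ to $\lfloor|P|/2\rfloor$ vertices of $P\setminus\{v\}$ against which it was not queried. In the new graph every nonempty neighbourhood consists of twins, so its Littlestone dimension is at most 1. The algorithm gives the same output, but $P$ is no longer ε-good. This contradiction shows that at least $n|P|/6\ge n^2/(6K)$ queries were made. ∎

## 6. Lower bounds

We now prove Theorem A(3). The case $m=1$ is due to [CJ], with a different graph, and we include it for completeness. Put

$$r=\lfloor m/\varepsilon\rfloor-2m^2-1.$$

### 6.1 The graph

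Index coordinates by $\mathbb Z_\ell$. The graph Γ has two kinds of vertices:

- *points* $z\in[r]^\ell$, which form an independent set;
- *probes* $(i,a,s)$, where $i\in\mathbb Z_\ell$, $a\in\{0,1,\dots,r\}$ and $s\in\{0,1\}$.

The probe $(i,a,0)$ is adjacent to the points with $z_i=a$. The probe $(i,a,1)$ is adjacent to the points with $z_i\ne a$. In particular, $(i,0,1)$ is adjacent to every point.

If $m=1$, keep only the probes with $s=0$, and put no edges between probes.

If $m\ge2$, then $\ell\ge9$. Keep all probes, and set

$$E\bigl((i,a,s),(j,b,t)\bigr)=s\qquad\text{whenever }j-i\in\{1,2,3,4\}\pmod\ell.$$

This defines an undirected graph, because $j-i$ and $i-j$ cannot both lie in $\{1,2,3,4\}$. All remaining pairs of probes are non-adjacent. The edges between probes serve only to keep the dimension at most ℓ.

**Lemma 7.** $\operatorname{Lit}(\Gamma)\le\ell$.

*Proof.* Write $d$ for dimension with all vertices as tests. For $I\subseteq\mathbb Z_\ell$ and $\pi:I\to[r]$, let $R_\pi$ be the set of points extending π.

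Suppose $m=1$. Downward induction on $|I|$ using (1) gives $d(R_\pi)\le\ell-|I|$. So the neighbourhood of a probe has dimension at most $\ell-1$. The neighbourhood of a point has ℓ elements, and hence dimension at most $\log_2\ell\le\ell-1$. Now apply (1).

Suppose $m\ge2$. Let $H_J$ be the set of probes whose first entry lies in $J\subseteq\mathbb Z_\ell$. We first show that

$$d(H_J)\le3+\lfloor\log_2|J|\rfloor\qquad(J\ne\emptyset).\tag{4}$$

Consider predicting, one test at a time, the adjacencies of an unknown probe $(j,b,t)\in H_J$. By the definition of dimension, an adversary can force $d(H_J)$ mistakes. We give a strategy based on the halving algorithm [L].

Keep a list of candidate pairs $(j,t)$, initially of length $2|J|$. The answer to a probe test depends only on this pair. On such a test, predict by majority vote of the list, and delete the candidates that were wrong.

On point tests, predict 0 until a mistake occurs at a point $z$. Then predict 1 until a mistake occurs at a point $z'$. After these two mistakes we know that $b=z_j$ if $t=0$, and $b=z'_j$ if $t=1$. The pair $(j,t)$ now determines the probe, so we use majority vote on all later tests.

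Every mistaken vote removes at least half the list, and the true pair is never removed. So there are at most $2+\lfloor\log_2(2|J|)\rfloor$ mistakes. This proves (4).

Next let $J(I)=\mathbb Z_\ell\setminus(I+\{1,2,3,4\})$. We claim that

$$d(H_{J(I)})\le\ell-|I|-1.\tag{5}$$

This is trivial if $J(I)$ is empty. If $I$ is empty, it follows from (4) and $\ell\ge9$. In the remaining case $|J(I)|\le\ell-|I|-3$, because adding $\{0,1\}$ to a nonempty proper subset of $\mathbb Z_\ell$ enlarges it. Then (4) gives $d(H_{J(I)})\le2+|J(I)|$, which proves (5).

Finally, let $W_\pi=R_\pi\cup H_{J(I)}$. We prove $d(W_\pi)\le\ell-|I|$ by downward induction on $|I|$. Consider a test $x$.

- Suppose $x=(i,a,s)$ with $i\notin I$. Extend π to $\pi'$ by $\pi'(i)=a$, choosing any value if $a=0$. Then $W_\pi^{x,1-s}\subseteq W_{\pi'}$.
- Any other test is constant on $R_\pi$, so one of its sides is contained in $H_{J(I)}$.

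By the induction hypothesis or by (5), every test has a side of dimension at most $\ell-|I|-1$. Now (1) completes the induction. Taking $I=\emptyset$ proves the lemma. ∎

Form $G$ from Γ by replacing each probe with $m$ independent twins, and each point with a nonempty *cell* of independent twins. This does not change the dimension. We continue to call the copies probes and points. Let $h$ be the number of probes in $G$.

**Lemma 8.** Every valid set $P$ with $|P|\ge h/\varepsilon$ has a *centre* $c\in[r]^\ell$ such that, for each $i$, at most $\varepsilon|P|$ points of $P$ have $z_i\ne c_i$. Consequently, the cell of $c$ contains at least $(1-(\ell+1)\varepsilon)|P|$ vertices of $P$.

*Proof.* Fix $i$. For $a\in[r]$, let $q_a|P|$ be the number of points of $P$ with $z_i=a$. Then $\sum_aq_a\ge1-\varepsilon$.

If some $q_a>\varepsilon$, then goodness of $P$ against the probe $(i,a,0)$ gives $\sum_{b\ne a}q_b\le\varepsilon$, and we set $c_i=a$.

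Suppose instead that every $q_a\le\varepsilon$. At least $2m$ of these numbers exceed $\varepsilon/m$, since otherwise

$$\sum_aq_a\le(2m-1)\varepsilon+r\varepsilon/m<1-\varepsilon.$$

So there are disjoint $m$-element sets $B,B'\subseteq[r]$, each of total $q$-weight greater than ε. We exhibit an admissible tuple on which points with $z_i\in B$ have opinion 1 and points with $z_i\in B'$ have opinion 0. This contradicts validity.

- *If $m=1$*, use the single probe $(i,a,0)$, where $B=\{a\}$.
- *For atomicity with $m\ge2$*, use the $2m$ probes $(i,a,0)$ for $a\in B$ and $(i,b,1)$ for $b\in B'$. The two kinds of points have $m+1$ and $m-1$ neighbours among them. The definition of $m$ gives $(m-1)/(2m)\le\delta$, so the opinions are as required.
- *For excellence with $m\ge2$*, use the probes $(i,a,0)$ for $a\in B$, together with $m-1$ copies of $(i,0,1)$. The definition of $m$ gives $(m-1)/(2m-1)\le\delta$, so every set of size $2m-1$ is δ-good. The two kinds of points have $m$ and $m-1$ neighbours in this set, as required.

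The last assertion follows by a union bound over the ℓ coordinates and the probes. ∎

### 6.2 Proof of Theorem A(3)

Take any integer $L\ge h/\varepsilon$, and put $L'=L/(1-(\ell+1)\varepsilon)$. By Lemma 8, a valid set with more than $L'$ vertices has a centre whose cell has more than $L$ vertices.

For general partitions, give every cell size $L$. Every valid set then has at most $L'$ vertices. So the number of parts is at least

$$r^\ell L/L'=(1-O(\varepsilon))\,m^\ell\varepsilon^{-\ell}.$$

For equipartitions we enlarge one cell, as in [CJ, §9]. Let $F=(r-1)r^{\ell-1}L$ be the number of points whose first coordinate is not 1. Enlarge the cell of $(1,\dots,1)$ until $n=\lceil F/\varepsilon\rceil-1$.

Consider an equipartition into valid sets. If all parts had more than $L'$ vertices, they would all have centre $(1,\dots,1)$. Lemma 8 would then give $F\le\varepsilon n$, contrary to the choice of $n$. So some part has at most $L'$ vertices, and hence every part has at most $L'+1$. The number of parts is therefore at least

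$$\frac n{L'+1}=(1-O(\varepsilon))\,m^\ell\varepsilon^{-\ell-1}.\qquad∎$$
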